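\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\AC}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Adel}{Adel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
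\DeclareMathOperator{\tors}{tors}

\title{On free abelian categories of quivers with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Posur showed that the free abelian category of a finite acyclic quiver with relations is computable.
We show that it stays computable after any identification of vertices, and that the acyclic quiver may be replaced by any quiver with relations whose algebra is finite over its center.
In particular, the free abelian category of every finite quiver has a solvable word problem.
Counterexamples to a diagram lemma on such a quiver need not exist in vector spaces or in finitely generated abelian groups, but they always exist in minimax groups.
We also determine exactly which commutation relations between loops, and which finitely generated normal coefficient rings, preserve computability.
\end{abstract}

\maketitle
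\tableofcontents

Let $x\colon a\to a$ and $y\colon a\to b$ be morphisms in an abelian category, composed from left to right, and consider the would-be lemma
\begin{equation}\label{eq:false}
\ker(1-2x)\cap\ker(y)\subseteq\ker(x\cdot y).
\end{equation}
It holds for vector spaces over any field, since $x$ acts on $\ker(1-2x)$ as a scalar.
It holds for finitely generated abelian groups, since there $\ker(1-2x)$ is finite of odd order and $x$ acts on it as an integer.
Yet it is false: let $x$ be multiplication by $\frac12$ on $\Z[\frac12]$, and let $y$ be the projection onto $\Z[\frac12]/\Z$.
Once a diagram contains a cycle, a search through the obvious test cases no longer settles whether a lemma is true.

Questions of this kind are questions about a single category.
The free abelian category of an additive category $\AC$ was introduced by Freyd \cite{Freyd}, and Adelman \cite{Adelman} gave an explicit model $\Adel(\AC)$.
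Posur \cite[Subsection 1.4]{Posur} proved that $\Adel(\AC)$ is computable provided that one can decide the solvability of \emph{homotopy equations}
\begin{equation}\label{eq:homotopy}
\alpha=\sigma_1\cdot\beta+\gamma\cdot\sigma_2
\end{equation}
in $\AC$, with unknowns $\sigma_1,\sigma_2$.
He verified this hypothesis when $\AC$ is generated by a finite acyclic quiver $Q$ with $\Z$-linear relations $R$, in which case \eqref{eq:homotopy} is a finite linear system over $\Z$.
We write $\Adel(Q,R)$ for the free abelian category of any quiver with relations.
For a quiver with cycles, \eqref{eq:homotopy} becomes an infinite system, and with arbitrary relations it contains the word problem for monoids (compare \cite{MP}).
Our aim is to find out which cycles can be afforded.

\begin{maintheorem}
Let $(Q',R')$ be a finite quiver with finitely many relations whose algebra $\Z Q'/(R')$ is finitely generated as a module over its center.
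Let $(Q,R)$ arise from $(Q',R')$ by an arbitrary identification of vertices.
Then $\Adel(Q,R)$ is a computable abelian category.
\end{maintheorem}

Posur's examples are those where $Q'$ is acyclic and nothing is identified.
Every finite quiver arises from a disjoint union of arrows, so \emph{the free abelian category of every finite quiver is computable}.
To our knowledge, this is new even for one vertex with two loops.
We complement the theorem as follows.
\begin{enumerate}
\item If the relations involve only paths of positive length, then every nonzero object of $\Adel(Q,R)$ is detected by a representation in minimax abelian groups (Theorem~\ref{thm:minimax}).
\item Every finite quiver with finitely many zero relations also has a computable free abelian category (Corollary~\ref{cor:monomial}).
\item For one vertex with loops, some pairs of which are required to commute, the free abelian category is computable if and only if the commutation graph is a disjoint union of complete graphs (Corollary~\ref{cor:graphs}).
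\item A finitely generated normal domain can replace $\Z$ in the Main Theorem if and only if its Krull dimension is at most one (Corollary~\ref{cor:coefficients}).
\end{enumerate}

The difficulty is that \eqref{eq:homotopy} is both two-sided and integral.
One-sided equations over $\Z\langle x_1,\dots,x_n\rangle$ can be solved with Gr\"obner bases, as shown by Baader \cite{Baader}.
The homomorphism structures of \cite{PosurFreyd} turn two-sided systems into one-sided ones, for instance over commutative rings.
That paper also contains a non-computable free abelian category, which stems from undecidable one-sided equations.
For general statements about morphisms, ideal membership gives a semi-decision procedure \cite{HRR}.

Several classical ideas enter our proof.
The algorithm searches for a solution and for a counterexample in parallel, following McKinsey \cite{McKinsey}.
Over a field, small counterexamples can be obtained by compressing a module to a finite-dimensional subspace, as in Bergman's Nullstellensatz for one-sided ideals of free algebras \cite{HM} (see \cite{Cimpric} for recent work).
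Over $\Z$ the required projections need not exist.
We show that after completion at a prime they do exist, provided that their images may contain $\Q_p$ and $\Q_p/\Z_p$.
This rests on the normal forms for coproducts of rings due to Cohn \cite{Cohn} and Bergman \cite{BergmanCoproducts,BergmanDiamond}.

In Section~\ref{sec:equations}, we translate homotopy equations into questions about modules over a coproduct of two rings.
In Section~\ref{sec:modules}, we study such modules over a complete discrete valuation ring.
Section~\ref{sec:computability} contains the algorithm, and Section~\ref{sec:limits} the undecidability results.
Section~\ref{sec:outlook} lists what remains open.

\section{Homotopy equations and modules}\label{sec:equations}

In this section, $K$ is a finitely generated commutative ring.

\subsection{Quivers with relations}

A \textbf{quiver with relations} $(Q,R)$ over $K$ consists of a finite quiver $Q$ and a finite set $R$ of $K$-linear combinations of parallel paths. Trivial paths are allowed.
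It presents a $K$-linear category $\Cat_K(Q,R)$ with additive closure $\Cat_K(Q,R)^\oplus$.
Its \textbf{algebra} is $\Lambda=KQ/(R)$.
We identify vertices with idempotents of $\Lambda$, and representations with right $\Lambda$-modules.
Algorithms receive elements of $\Lambda$ as linear combinations of paths.

The objects of $\Adel_K(Q,R):=\Adel(\Cat_K(Q,R)^\oplus)$ are pairs of composable morphisms in $\Cat_K(Q,R)^\oplus$.
A morphism from $(r\to a\xrightarrow{\gamma}c)$ to $(d\xrightarrow{\beta}b\to r')$ is represented by a commutative ladder.
It is zero if and only if \eqref{eq:homotopy} is solvable for its middle component $\alpha\colon a\to b$.
A representation $E$ induces an exact functor $\widehat E$ on $\Adel_K(Q,R)$ with
\[
\widehat E(d\xrightarrow{\beta}a\xrightarrow{\gamma}c)=(\ker E\gamma+\im E\beta)/\im E\beta .
\]
An abelian category is \textbf{computable} if its operations and the equality of its morphisms are given by algorithms. See \cite{Posur} for all of this.
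We argue classically about algorithms.

\begin{definition}
The algebra $\Lambda$ is \textbf{decidable} if some algorithm decides, for matrices $\alpha,\beta,\gamma$ over $\Lambda$, whether \eqref{eq:homotopy} has a solution in matrices over $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:translate}
$\Adel_K(Q,R)$ is computable if and only if $\Lambda$ is decidable.
\end{lemma}
\begin{proof}
A homotopy equation in $\Cat_K(Q,R)^\oplus$ is a matrix equation over $\Lambda$, and a solution over $\Lambda$ becomes a solution in the category after multiplying its entries by the appropriate vertices.
Conversely, $\Lambda$ is the endomorphism ring of the sum of all vertices.
So the two kinds of equations reduce to each other.

If solvability is decidable, then so is equality in $\Lambda$, and solutions can be found by enumeration.
Posur's theorem then shows that $\Adel_K(Q,R)$ is computable.
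For the converse, \eqref{eq:homotopy} is solvable if and only if the morphism $(0\to a\xrightarrow{\gamma}c)\to(d\xrightarrow{\beta}b\to0)$ given by $\alpha$ is zero.
\end{proof}

\begin{remark}\label{rem:retract}
Decidability passes to retracts. Indeed, if ring homomorphisms $\Lambda'\to\Lambda\to\Lambda'$ compose to the identity, then an equation over $\Lambda'$ is solvable if and only if its image over $\Lambda$ is.
\end{remark}

\subsection{Identifying vertices}

We call an algebra \textbf{center-finite} if it is finitely generated as a module over its center.

\begin{construction}\label{con:glue}
Let $(Q',R')$ be a quiver with relations, with vertex set $S$ and algebra $A_1$, and let $\sim$ be an equivalence relation on $S$.
Let $(Q,R)$ have vertex set $S/{\sim}$ and the same arrows and relations.
We say that $(Q,R)$ is \textbf{glued} from $(Q',R')$.

Put $B=K^S$.
Let $A_2$ be the $B$-ring generated by arrows $\tau_{ef}\colon e\to f$ for $e\sim f$, subject to $\tau_{ee}=e$ and $\tau_{ef}\tau_{fg}=\tau_{eg}$.
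It is a product of matrix algebras over $K$, so it is center-finite.
The coproduct $A_1*_BA_2$ is the algebra of the quiver on $S$ that has the arrows and relations of both factors.

The category presented by this last quiver is equivalent to $\Cat_K(Q,R)$, via the functor that sends each $\tau_{ef}$ to an identity.
For a quasi-inverse, let $e_0$ denote a chosen representative of the class of $e$, and send an arrow $x\colon e\to f$ of $Q'$ to $\tau_{e_0e}\,x\,\tau_{ff_0}$.
Hence $\Adel_K(Q,R)$ is computable if $A_1*_BA_2$ is decidable.
\end{construction}

\subsection{Homotopy equations as tensors}

Let $\Lambda=A_1*_BA_2$ be any coproduct of rings.

\begin{definition}
A finite presentation of a $\Lambda$-module is \textbf{linear} if each relation is an \textbf{$A_i$-relation} for some $i$, meaning that all its coefficients come from $A_i$.
\end{definition}

Every finite presentation can effectively be made linear by Higman's trick.
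Write the coefficients as sums of products of elements of $A_1\cup A_2$.
For each resulting term $va_1\cdots a_n$, introduce new generators for $va_1$, $va_1a_2$, and so on.

\begin{construction}\label{con:tensor}
Consider an equation \eqref{eq:homotopy} over $\Lambda$ in which $\alpha$ is an $s\times t$ matrix.
Let $M$ be the right module generated by a row $\xi=(\xi_1,\dots,\xi_s)$ subject to $\xi\gamma=0$.
Let $N$ be the left module generated by a column $w=(w_1,\dots,w_t)^{\mathrm T}$ subject to $\beta w=0$.
Put $(v_1,\dots,v_t)=\xi\alpha$ and
\[
z=\sum_{j=1}^tv_j\otimes w_j\in M\otimes_\Lambda N.
\]
The group $M\otimes_\Lambda N$ is the quotient of $\Lambda^{s\times t}$ by all matrices $\sigma_1\beta+\gamma\sigma_2$, and $z$ is the class of $\alpha$.
Thus \emph{\eqref{eq:homotopy} is solvable if and only if $z=0$}.
We extend $v_1,\dots,v_t$ and $w_1,\dots,w_t$ to finite families $(v_k)$ and $(w_l)$ which are the generators of linear presentations of $M$ and $N$.
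\end{construction}

\section{Modules over coproducts}\label{sec:modules}

In this section, $\OO$ is a complete discrete valuation ring with finite residue field, uniformizer $p$ and fraction field $F$, and $B=\OO^S$ for a finite set $S$ of vertices.
We fix $\OO$-algebras $A_1,A_2$ with $\OO$-algebra maps $B\to A_i$, and put $\Lambda=A_1*_BA_2$.
We assume that each $A_i$ is a finitely generated module over a central, finitely generated $\OO$-subalgebra.
In particular, $A_i$ is noetherian.

\subsection{Minimax modules}

For an $\OO$-module $X$, let $\tors X$ be its torsion submodule, and put $X^*=\Hom_\OO(X,F/\OO)$.
We call $X$ \textbf{bounded} if it is killed by a power of $p$.

\begin{definition}
The \textbf{types} are the modules $\OO/p^k$ $(k\ge1)$, $\OO$, $F$ and $F/\OO$.
A module is \textbf{minimax} if, as an $\OO$-module, it is a finite direct sum of types.
\end{definition}

We use the following standard facts from the structure theory of modules over $\OO$ (see \cite{Kaplansky}).
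Bounded modules and divisible modules are direct sums of types.
Torsion-free modules of finite rank are minimax.
A pure submodule is a direct summand if it is bounded, divisible or minimax.
It follows that the minimax modules are those with a finitely generated submodule with artinian quotient.
They are closed under submodules, quotients, extensions and tensor products.
The types have local endomorphism rings, so the types occurring in a minimax module are well defined.
If $U$ is minimax, then so is $U^*$, and $U=U^{**}$.

\begin{definition}
An $\OO$-module $X$ has \textbf{stable torsion} if $p^h\tors X$ is divisible for some $h$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $Y\subseteq X$ be $\OO$-modules.
\begin{enumerate}
\item If $X$ has stable torsion, then every finite subset of $X$ lies in a minimax direct summand.
\item If $p^cY$ is divisible for some $c$ and $X/Y$ has stable torsion, then $X$ has stable torsion.
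\item If $Y\subseteq\bigcap_hp^hX$ and $\tors(X/Y)$ is bounded, then $X$ has stable torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $\tors X$ is the direct sum of a divisible and a bounded module.
So it is a direct sum of types and has a torsion-free complement in $X$.
A finite subset of the complement lies in a pure submodule of finite rank, which is a minimax summand.

(2) After splitting off $p^cY$, we may assume $p^cY=0$.
Multiplication by $p^c$ then induces a surjection $\tors(X/Y)\to p^c\tors X$, and quotients of divisible modules are divisible.

(3) If $p^h$ kills $\tors(X/Y)$, then $p^h\tors X\subseteq Y\cap\tors X\subseteq p^{h+1}\tors X$.
\end{proof}

Relations that involve trivial paths may restrict the types that can occur at a vertex.
We keep track of this as follows.

\begin{definition}
A vertex $e$ is \textbf{degenerate} if $p^ne\in p^{n+1}\Lambda$ for some $n\ge0$. The least such $n$ is denoted by $n_e$.
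A right $B$-module $E$ is \textbf{admissible} if, for each degenerate $e$, the module $p^{n_e}Ee$ is an $F$-vector space, which is zero in case $p^{n_e}e=0$ in $\Lambda$.
\end{definition}

If $E$ is admissible and $e$ is degenerate, then $Ee$ is the direct sum of $p^{n_e}Ee$ and the kernel of $p^{n_e}$.
Every $\Lambda$-module is admissible: we have $p^{n_e}e=p^{n_e+1}a$ with $a\in e\Lambda e$, and $a$ is inverse to $p$ on $p^{n_e}Ee$.

\subsection{The torsion of finitely presented modules}

The torsion of a finitely presented $\Lambda$-module need not be bounded, as the counterexample to \eqref{eq:false} suggests.
The next theorem shows that divisible torsion is the only obstruction.

\begin{theorem}\label{thm:torsion}
Every finitely presented left or right $\Lambda$-module has stable torsion.
\end{theorem}
\begin{proof}
By symmetry, it suffices to consider a right module $M$.

\emph{Step 1: reduction to torsion-free factors.}
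Let $\fa_0\subseteq\Lambda$ be the ideal generated by the degenerate vertices.
Then $p^n\fa_0$ is divisible for large $n$.
Let $\fa_i\subseteq A_i$ be the ideal of elements that become torsion modulo the ideal of $A_i$ generated by the degenerate vertices, and let $\fa\subseteq\Lambda$ be the ideal generated by $\fa_1$ and $\fa_2$.
Since the $A_i$ are noetherian, $p^m\fa\subseteq\fa_0\subseteq\fa$ for some $m$.
So $p^{n+m}\fa=p^n\fa_0$ is divisible, and hence so is $p^{n+m}M\fa$.
By Lemma~\ref{lem:stable}(2), it suffices to treat $M/M\fa$.
Moreover, a vertex $e\in p\Lambda+\fa$ satisfies $p^{n+m}e\in p^{n+m+1}\Lambda$, so it is degenerate.

We may therefore replace $A_i$ by $A_i/\fa_i$, discard the degenerate vertices, and assume that $A_i$ is torsion-free and that $e\notin pA_i$ for all $e\in S$.
Then $\OO e$ is pure in $eA_ie$, which gives a decomposition $A_i=B\oplus A_i^+$ of $B$-bimodules.

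\emph{Step 2: normal forms.}
For such decompositions, the coproduct is
\[
\Lambda=\bigoplus A^+_{i_1}\otimes_B\dots\otimes_BA^+_{i_\ell},
\]
summed over all alternating sequences in $\{1,2\}$, where the empty sequence contributes $B$; see \cite{Cohn} and \cite[Section 8]{BergmanDiamond}.
Call $\ell$ the length of a summand, and let $\Lambda_i$ be the sum of the summands whose sequence does not start with $i$.
Then
\[
\Lambda=A_i\otimes_B\Lambda_i=\Lambda_i\oplus(A_i^+\otimes_B\Lambda_i).
\]
The module $\Lambda_i$ is torsion-free, hence flat over $B$.

Suppose that a right $B$-module $V$ is embedded in an $A_1$-module $M_1$ and in an $A_2$-module $M_2$. We claim that the map
\begin{equation}\label{eq:d}
d\colon V\otimes_B\Lambda\longrightarrow P:=(M_1\otimes_{A_1}\Lambda)\oplus(M_2\otimes_{A_2}\Lambda),\qquad u\mapsto(u,-u),
\end{equation}
is injective.
Its $i$-th component has target $M_i\otimes_B\Lambda_i$.
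This component is injective and preserves length on $V\otimes_B\Lambda_i$, and it lowers length on $V\otimes_BA_i^+\otimes_B\Lambda_i$.
If $u\ne0$ and $d(u)=0$, then the part of $u$ of maximal length therefore lies in $V\otimes_BA_i^+\otimes_B\Lambda_i$ for both $i=1$ and $i=2$.
These two submodules intersect trivially, which proves the claim.

\emph{Step 3: removing elements of infinite height.}
Choose a linear presentation of $M$, and let $V\subseteq M$ be the $B$-submodule spanned by its generators.
Put $V_h=V\cap p^hM$ and $V_\infty=\bigcap_hV_h$.
Then $V_\infty\Lambda\subseteq\bigcap_hp^hM$.
The quotient $M/V_\infty\Lambda$ has a linear presentation on the same generators, and for this quotient the corresponding module $V_\infty$ is zero.
By Lemma~\ref{lem:stable}(3), it suffices to show that $\tors M$ is bounded when $V_\infty=0$.

\emph{Step 4: bounding the torsion.}
Put $M_i=VA_i\subseteq M$ and form the map \eqref{eq:d}.
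Its cokernel is generated by the generators of $M$, and these satisfy all $A_1$-relations and all $A_2$-relations there.
So the natural surjection $P/\im d\to M$ is an isomorphism.
Choose $c$ such that $p^c$ kills the torsion of the noetherian modules $M_1$ and $M_2$.
By flatness, $p^cP=\bigoplus_i(p^cM_i)\otimes_B\Lambda_i$ is torsion-free.
The $V_h$ form a descending chain of closed submodules of the compact module $V$, with zero intersection.
Hence
\[
V_h\subseteq p^{c+1}V\qquad\text{for some }h>c.
\]

Let $y\in P$ represent an element of $M$ that is killed by $p^h$, say $p^hy=d(u)$.
Let $\bar d$ be the map \eqref{eq:d} formed from the images of $V,M_1,M_2$ in $M/p^hM$.
Its target is killed by $p^h$, so $\bar d$ kills the image of $u$ in $(V/V_h)\otimes_B\Lambda$.
By Step 2 this image is zero.
Thus $u$ comes from $V_h\otimes_B\Lambda$, and we can write $u=p^{c+1}u'$.
Now $p^{h-1}y-p^cd(u')$ lies in $p^cP$ and is killed by $p$, so it vanishes.
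Hence every element of $M$ killed by $p^h$ is killed by $p^{h-1}$, and $p^{h-1}\tors M=0$.
\end{proof}

\subsection{Shrinking modules over one factor}

Let $A$ be one of $A_1,A_2$, and let $C\subseteq A$ be a central, finitely generated $\OO$-subalgebra over which $A$ is finite.
We want to replace an $A$-module by a minimax one without changing a given minimax summand.

\begin{definition}
An $A$-module is \textbf{mixed} if it has the form $(G_f\oplus G_d)/L$, where $G_f$ and $L$ are finitely generated over $A$ and $G_d$ is a finitely generated $A[1/p]$-module.
Mixed $C$-modules are defined in the same way.
An ideal $J\subseteq C$ is \textbf{cominimax} if $C/J$ is minimax.
\end{definition}

Finite intersections of cominimax ideals are cominimax.
If $G$ is mixed and $J$ is cominimax, then $G/JG$ is minimax.

\begin{remark}\label{rem:mixed}
A mixed module stays mixed if we factor out a finitely generated submodule, or the image of an $A[1/p]$-submodule of $G_d$.
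It follows that the tensor product over $A$ of mixed modules $(G_f\oplus G_d)/L$ and $(G'_f\oplus G'_d)/L'$ is a mixed $C$-module.
Indeed, $G_f\otimes G_f'$ is finitely generated over $C$, and the sum of the other three tensor products is a finitely generated $C[1/p]$-module.
The images of $L\otimes G_d'$ and $G_d\otimes L'$ are $C[1/p]$-submodules of this sum, while $L\otimes G_f'$ and $G_f\otimes L'$ are finitely generated.
\end{remark}

\begin{lemma}\label{lem:separate}
Let $G$ be a mixed $C$-module and $Y\subseteq G$ a minimax $\OO$-submodule.
Then $Y\cap JG=0$ for some cominimax ideal $J$.
\end{lemma}
\begin{proof}
Krull's intersection theorem gives the following fact.
\begin{itemize}
\item[$(*)$] Let $\Gamma$ be a commutative noetherian $F$-algebra whose maximal ideals have finite codimension, and let $X$ be a finitely generated $\Gamma$-module.
Then the submodules $J'X$, for ideals $J'$ of finite codimension, form a downward directed family with zero intersection.
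\end{itemize}
The preimage of such an ideal $J'$ under an $\OO$-algebra map $C\to\Gamma$ is cominimax.

By the Nullstellensatz, $(*)$ applies to $C[1/p]$ and $G[1/p]$.
Since $Y[1/p]$ has finite dimension, we get a cominimax ideal $J_0$ such that $Y\cap J_0G$ is torsion.
Only finitely many elements of $Y$ are killed by $p$.
So it suffices to find, for $0\ne g\in G$ with $pg=0$, a cominimax ideal $J$ with $g\notin JG$.

Write $G=(G_f\oplus G_d)/L$.
Choose a finitely generated $C$-submodule $H\subseteq G_d$ with $H[1/p]=G_d$ such that $G_f\oplus H$ contains $L$ and a representative of $g$.
Put $G_0=(G_f\oplus H)/L$.
Let $\fm$ be a maximal ideal containing the annihilator of $g$.
Then $p\in\fm$, the field $C/\fm$ is finite, and $g\notin\fm^kG_0$ for some $k$.
Let $\widehat C$ and $\widehat H$ be the $\fm$-adic completions.

We check that $(*)$ applies to $\widehat C[1/p]$.
A residue field of this ring at a maximal ideal has the form $D[1/p]$ for a local domain $D$ that is a quotient of $\widehat C$.
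As $D[1/p]$ is a field, $D$ has dimension at most one \cite[Theorem 146]{KaplanskyCR}.
So $D/pD$ is finite. Since $D$ is $p$-adically separated and $\OO$ is complete, $D$ is a finitely generated $\OO$-module, as required.

By flatness of completion, $\widehat H$ embeds in $\widehat H[1/p]$.
By $(*)$, the closed submodules $\widehat H\cap J'\widehat H[1/p]$ of the compact module $\widehat H$ form a directed family with zero intersection.
One of them therefore lies in the open submodule $\fm^k\widehat H$.
Let $J$ be the intersection of $\fm^k$ with the preimage in $C$ of the corresponding ideal $J'$.
Then $J$ is cominimax and $H\cap JG_d\subseteq\fm^kH$.

If $g\in JG$, then $g$ has a representative in $JG_f\oplus JG_d$.
All representatives of $g$ lie in $G_f\oplus H$, so this one lies in $\fm^kG_f\oplus\fm^kH$.
This contradicts $g\notin\fm^kG_0$.
\end{proof}

Whenever $E=U\oplus D$ as $B$-modules, we regard $U^*$ as a subset of $E^*$ by extending functionals by zero on $D$.

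\begin{theorem}\label{thm:shrink}
Let $E$ be an admissible right $A$-module, and let $E=U\oplus D$ as $B$-modules with $U$ minimax.
Suppose given finitely many relations
\[
\sum_ku_ka_k=0\ \text{ in }E,\qquad\sum_lb_l\mu_l=0\ \text{ in }E^*,
\]
with $u_k\in U$, $\mu_l\in U^*$ and $a_k,b_l\in A$.
Then there is an admissible minimax $A$-module $E'$, with a decomposition $E'=U\oplus D'$ as a $B$-module, such that the same relations hold in $E'$ and $E'^*$.
\end{theorem}
\begin{proof}
After dividing $A$ by the annihilator of $E$, we may ignore the vanishing condition in the definition of admissibility.
Let $P_0$ and $P'$ be the quotients of $U\otimes_BA$ and $A\otimes_BU^*$ by the given relations.
They come with $A$-linear maps $P_0\to E$ and $P'\to E^*$.
Both are mixed, because each type is the quotient of $\OO$ or $F$ by a finitely generated submodule.

\emph{Step 1: the map $P_0\to E$ factors through an admissible mixed module $P$.}
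(If no vertex is degenerate, then $P=P_0$.)
Let $\varepsilon$ be the sum of the degenerate vertices, and put
\[
H=(P_0\varepsilon)[1/p]\otimes_{\varepsilon A\varepsilon}\varepsilon A,\qquad
P=(P_0\oplus H)\big/\big\langle\,(y,-y\otimes\varepsilon): y\in p^{n_e}P_0e,\ e\text{ degenerate}\,\big\rangle .
\]
Write $P_0=(G_f\oplus G_d)/L$.
The relations with $y$ coming from $G_f$ span a finitely generated module, and those with $y$ coming from $G_d$ span an $A[1/p]$-submodule of $G_d\oplus H$.
So $P$ is mixed by Remark~\ref{rem:mixed}.

Let $e$ be degenerate.
The natural map $P_0\oplus H\to P_0[1/p]$ kills the relations and is injective on $He\cong(P_0e)[1/p]$.
Hence the $F$-vector space $He$ embeds in $Pe$.
By the relations it contains $p^{n_e}Pe$, so it equals $p^{n_e}Pe$.
Thus $P$ is admissible.

Since $E$ is admissible, the maximal divisible submodule $\bigoplus_ep^{n_e}Ee$ of $E\varepsilon$ maps isomorphically onto $(E\varepsilon)[1/p]$.
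This gives an $\varepsilon A\varepsilon$-linear map $(P_0\varepsilon)[1/p]\to E\varepsilon$, and hence an $A$-linear map $H\to E$.
For $y\in p^{n_e}P_0e$, it sends $y\otimes\varepsilon$ to the image of $y$.
We obtain the required map $P\to E$.

\emph{Step 2: passing to a minimax quotient.}
The $C$-module $G=P\otimes_AP'$ is mixed.
The maps $P\to E$ and $P'\to E^*$ define a functional $\varphi\in G^*$ by evaluation.
The image $Y$ of $U\otimes_BU^*$ in $G$ is minimax, so Lemma~\ref{lem:separate} gives a cominimax ideal $J$ with $Y\cap JG=0$.
Put $E'=P/JP$.
This module is minimax.
It is admissible, because the decomposition of $Pe$ into an $F$-vector space and the kernel of $p^{n_e}$ is $C$-linear.

As $F/\OO$ is injective, $\varphi|_Y$ extends to a functional $\varphi'$ on $G/JG=E'\otimes_AP'$.
Define a $B$-linear map $q\colon E'\to U^{**}=U$ by
\[
\mu(q(y))=\varphi'(y\otimes\mu)\qquad(y\in E',\ \mu\in U^*).
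\]
For $u\in U$ we have $\varphi'(u\otimes\mu)=\mu(u)$.
So $q$ is a retraction of $U\to E'$, and $E'=U\oplus\ker q$.
The relations between the $u_k$ hold already in $P_0$.
The extension by zero of $\mu\in U^*$ is the image of $\mu$ under the $A$-linear map $P'\to E'^*$ defined by $\varphi'$.
So the relations between the $\mu_l$ hold as well.
\end{proof}

\section{Computability of Adelman categories}\label{sec:computability}

In this section, $K$ is a Dedekind domain that is finitely generated as a ring and is not a field, for example $\Z$ or $\mathbb F_q[t]$.
For a maximal ideal $\fp$, we write $\OO$ for the completion of $K$ at $\fp$, and we choose $p\in\fp\setminus\fp^2$.
The residue field of $\OO$ is finite.

\subsection{Certificates of unsolvability}

Let $A_1,A_2$ be center-finite algebras of quivers with relations over $K$, both with vertex set $S$, and let $\Lambda=A_1*_{K^S}A_2$.
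Each $A_i$ is finite over a finitely generated central subalgebra.
Indeed, as in the Artin--Tate lemma, it suffices to adjoin to $K$ the central coefficients that express the vertices, the arrows and the pairwise products of the module generators in terms of the module generators.
So Section~\ref{sec:modules} applies to the algebras $A_i\otimes_K\OO$.

Fix an equation \eqref{eq:homotopy} over $\Lambda$, together with the data of Construction~\ref{con:tensor}.

\begin{definition}
A \textbf{certificate} consists of a maximal ideal $\fp$, minimax $\OO^S$-modules $U,D_1,D_2$, right $(A_i\otimes_K\OO)$-module structures on the $\OO^S$-modules $E_i=U\oplus D_i$, and elements $u_k\in U$ and $\mu_l\in U^*$, such that the following hold.
\begin{enumerate}
\item[(C1)] For $i=1,2$, the $u_k$ satisfy the $A_i$-relations of $M$ in $E_i$, and the $\mu_l$ satisfy the $A_i$-relations of $N$ in $E_i^*$.
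\item[(C2)] $\sum_{j=1}^t\mu_j(u_j)=p^{-1}+\OO$.
\item[(C3)] For each $e\in S$, the same types occur in $E_1e$ and $E_2e$, disregarding multiplicities.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:certificate}
Equation \eqref{eq:homotopy} is unsolvable if and only if it has a certificate.
\end{theorem}
\begin{proof}
Suppose that a certificate is given.
The countable direct sum $E_i^{(\N)}$ decomposes as $U\oplus(D_i\oplus E_i^{(\N)})$.
By (C3), the two complements of $U$ are isomorphic $\OO^S$-modules.
Identifying them, we obtain a module $E$ over both $A_1$ and $A_2$, and hence over $\Lambda$.
By (C1), the assignments $v_k\mapsto u_k$ and $w_l\mapsto\mu_l$ define $\Lambda$-linear maps $M\to E$ and $N\to E^*$.
By (C2), the resulting map $M\otimes_\Lambda N\to F/\OO$ does not kill $z$.
So $z\ne0$.

Conversely, suppose $z\ne0$, and let $\fp$ contain the annihilator of $z$ in $K$.
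Then $z$ remains nonzero after tensoring with $\OO$.
We tensor everything with $\OO$, without changing notation, and put $B=\OO^S$.
Choose a functional $\varphi\in(M\otimes_\Lambda N)^*$ with $\varphi(z)=p^{-1}+\OO$.

\emph{Step 1: a common summand.}
By Theorem~\ref{thm:torsion} and Lemma~\ref{lem:stable}(1), applied at each vertex, there are decompositions of $B$-modules
\[
M=V\oplus M',\qquad N=W\oplus N',
\]
where $V$ and $W$ are minimax and contain all $v_k$ and all $w_l$, respectively.
Consider the right $\Lambda$-module $E=M\oplus N^*$ and the $\Lambda$-linear map
\[
N\to E^*,\quad w\mapsto\lambda_w,\qquad\lambda_w(y,\nu)=\varphi(y\otimes w)+\nu(w).
\]
Put $U=V\oplus W^*\subseteq E$.
The $B$-linear map
\[
E\to V\oplus W^*,\qquad(y,\nu)\mapsto\big(\mathrm{pr}_V(y),\ (w\mapsto\lambda_w(y,\nu))\big),
\]
restricts to a unitriangular automorphism of $U$.
So its kernel $D$ is a complement of $U$, and $\lambda_w$ vanishes on $D$ for $w\in W$.
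The elements $u_k=(v_k,0)\in U$ and $\mu_l=\lambda_{w_l}\in U^*$ satisfy the relations of $M$ in $E$ and the relations of $N$ in $E^*$. They also satisfy (C2).
Theorem~\ref{thm:shrink}, applied to each factor, now gives admissible minimax $A_i$-modules $E_i=U\oplus D_i$ that satisfy (C1).

\emph{Step 2: matching the types.}
Say that a type is allowed at $e$ if it is admissible as a $B$-module concentrated at $e$.
If $e$ is not degenerate, then all types are allowed.
Otherwise the allowed types are the $\OO/p^k$ with $k\le n_e$, together with $F$ in case $p^{n_e}e\ne0$.
Put
\[
\OO_e=\begin{cases}
\OO&\text{if $e$ is not degenerate,}\\
\OO/p^{n_e}&\text{if $e$ is degenerate and }p^{n_e}e=0,\\
\OO/p^{n_e}\oplus F&\text{otherwise.}
\end{cases}
\]
Then $\OO_e$ is a direct summand of $\Lambda e$.
In the first case, this holds because $\OO e\cong\OO$ is pure.
In the other cases, $\Lambda e$ is the direct sum of the $F$-vector space $p^{n_e}\Lambda e$ and a bounded module, whose exponent is exactly $p^{n_e}$ by the minimality of $n_e$.
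Theorem~\ref{thm:shrink}, applied to the module $\Lambda$, gives admissible minimax $A_i$-modules $L_i$ such that $\OO_e$ is a summand of $L_ie$ for every $e$.

Choose $n$ such that $\mathcal T=\{\OO/p,\dots,\OO/p^n,\OO,F,F/\OO\}$ contains all types occurring in $E_1,E_2,L_1,L_2$.
Replace $E_i$ by
\[
E_i\oplus\bigoplus_{T\in\mathcal T}T\otimes_\OO L_i,
\]
adding the new summands to $D_i$. This preserves (C1) and (C2).
A nonzero tensor product of two members of $\mathcal T$ lies in $\mathcal T$, and it is allowed at $e$ if one of the factors is.
Moreover, each type $T$ allowed at $e$ is a summand of $T\otimes\OO_e$.
So for both $i$, the types now occurring in $E_ie$ are exactly the members of $\mathcal T$ allowed at $e$.
This is (C3).
\end{proof}

\subsection{The decision procedure}

We describe certificates by matrices.
Write each type as $T=T^+/T^-$, where $(T^+,T^-)$ is $(\OO,p^k\OO)$, $(\OO,0)$, $(F,0)$ or $(F,\OO)$.
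Since $\OO$ is complete, every homomorphism $T_1\to T_2$ between types is induced by a scalar $c\in F$ with $cT_1^+\subseteq T_2^+$ and $cT_1^-\subseteq T_2^-$.
It vanishes if and only if $cT_1^+\subseteq T_2^-$.
Thus, once we have decomposed all $Ue$ and $D_ie$ into types, the actions of the arrows, the elements $u_k\colon\OO\to U$ and the functionals $\mu_l\colon U\to F/\OO$ are given by matrices over $F$.
Composition corresponds to matrix multiplication.

\begin{lemma}\label{lem:search}
There is an algorithm that halts exactly on those equations that have a certificate.
If a certificate exists, then there is one whose matrix entries are algebraic over the fraction field of $K$.
\end{lemma}
\begin{proof}
The maximal ideals of $K$ can be listed as the kernels of surjections onto finite fields, and $p$ can be found using Gr\"obner bases over $\Z$.
Fix $\fp$, decompositions into types that satisfy (C3), and an integer $n$ such that all matrix entries are to lie in $p^{-n}\OO$.
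There are countably many such choices, and we can list them.

The remaining requirements are that the matrices define homomorphisms, that they satisfy the relations of $A_1$ and $A_2$, and that (C1) and (C2) hold.
Each requirement says that certain polynomials in the entries lie in $0$, in $F$, or in some $p^k\OO$.
After introducing auxiliary variables and clearing denominators, we obtain a finite system of polynomial equations over $K$, to be solved in $\OO$.

By the approximation theorem of Greenberg \cite{Greenberg} (see also \cite[Theorem 1.10]{Artin}), such a system has a solution in $\OO$ if and only if it has one in the henselization of $K_\fp$.
This proves the second assertion.
By the local structure of \'etale algebras \cite{Raynaud}, a solution in the henselization comes from a solution in a ring
\[
K[\zeta,g^{-1}]/(f),\qquad f,g\in K[\zeta],\quad f(0)\in\fp,\quad f'(0)g(0)\notin\fp.
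\]
Conversely, each such ring maps to $\OO$ by Hensel's lemma.
These rings are finitely presented and can be listed.
So we can search through all systems, all rings and all candidate solutions in parallel.
\end{proof}

The Main Theorem is the case $K=\Z$ of the following result.

\begin{theorem}\label{thm:main}
Let $(Q,R)$ be glued from a quiver with relations over $K$ whose algebra is center-finite.
Then $\Adel_K(Q,R)$ is computable.
\end{theorem}
\begin{proof}
By Construction~\ref{con:glue}, it suffices to show that $\Lambda=A_1*_{K^S}A_2$ is decidable.
Given an equation, run two searches in parallel.
The first looks for matrices $\sigma_1,\sigma_2$ over the path algebra, together with expressions of the entries of $\alpha-\sigma_1\beta-\gamma\sigma_2$ as elements of the ideal of relations.
It halts exactly when the equation is solvable.
The second is the algorithm of Lemma~\ref{lem:search}.
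By Theorem~\ref{thm:certificate}, it halts exactly when the equation is unsolvable.
\end{proof}

The algorithm is uniform in $(Q',R')$ and in the gluing. It never has to compute a center.

\begin{example}\label{ex:list}
Theorem~\ref{thm:main} with $K=\Z$ applies in the following cases.
\begin{enumerate}
\item Every finite quiver without relations, glued from a disjoint union of arrows and isolated vertices.
\item Every finite acyclic diagram with linear relations in which some of the objects are declared equal. An example is the ring $\Z\langle x,y,x',y'\rangle/(xy-x'y')$, glued from a commutative square.
\item Every finite free product of finitely generated commutative rings, and the integral group ring of every finite free product of finitely generated virtually abelian groups. These are glued from disjoint unions of one-vertex quivers. (If $H$ is an abelian normal subgroup of finite index in $G$, then $\Z G$ is finite over the central subring $(\Z H)^G$.)
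\item The Leavitt ring that describes an object $a$ with an isomorphism $a\cong a\oplus a$. It is glued from the biproduct diagram $a\cong b\oplus c$, whose algebra is $\Z^{2\times2}\times\Z^{2\times2}$.
\end{enumerate}
\end{example}

Zero relations may overlap in ways that do not visibly come from a gluing.
They can nevertheless be removed.

\begin{corollary}\label{cor:monomial}
If $Q$ is any finite quiver and $R$ is a finite set of paths, then $\Adel_K(Q,R)$ is computable.
\end{corollary}
\begin{proof}
Let the paths in $R$ have length at most $n$.
Let $\pi\colon KQ\to KQ$ be the linear map that kills the paths in $(R)$ and fixes all other paths. We apply it to matrices entrywise.
Given $\alpha,\beta,\gamma$ over $KQ$, let $\tilde\gamma$ be the matrix with columns $\pi(gw)$, where $g$ is a column of $\gamma$ and $w$ is a path of length at most $n$.
Similarly, let $\tilde\beta$ have the rows $\pi(wb)$, where $b$ is a row of $\beta$.
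We claim that \eqref{eq:homotopy} is solvable modulo $(R)$ if and only if
\[
\pi(\alpha)=\tau_1\cdot\tilde\beta+\tilde\gamma\cdot\tau_2
\]
is solvable over $KQ$. This is decidable by Theorem~\ref{thm:main} and Lemma~\ref{lem:translate}.

A solution $\tau_1,\tau_2$ gives a solution modulo $(R)$, since $\pi$ induces the identity there.
Conversely, a solution modulo $(R)$ gives $\pi(\alpha)=\pi(\sigma_1\beta)+\pi(\gamma\sigma_2)$.
By symmetry, it suffices to show that $\pi(gw)$ is a right multiple of a column of $\tilde\gamma$ for every path $w\notin(R)$ of length greater than $n$.
Write $w=w_1w_2$ with $w_1$ of length $n$.
For a path $u$ composable with $w$, a subpath of $uw$ that belongs to $R$ is not contained in $w$, so it is contained in $uw_1$.
Hence $\pi(gw)=\pi(gw_1)w_2$.
\end{proof}

\subsection{Counterexamples in minimax groups}

An abelian group is \textbf{minimax} if it has a finitely generated subgroup with artinian quotient.
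The groups $\Z[\frac12]$ and $\Z[\frac12]/\Z$ that refute \eqref{eq:false} are of this kind.
Nothing worse is ever needed.

\begin{theorem}\label{thm:minimax}
In the situation of the Main Theorem, suppose that the relations involve only paths of positive length.
Then for every nonzero object $X$ of $\Adel(Q,R)$, there is a representation $E$ of $(Q,R)$ in minimax abelian groups with $\widehat E(X)\ne0$.
\end{theorem}
\begin{proof}
We work over the algebra $\Lambda$ of Construction~\ref{con:glue}.
Let $X=(d\xrightarrow{\beta}a\xrightarrow{\gamma}c)$.
Equation \eqref{eq:homotopy} with $\alpha=\mathrm{id}_a$ is unsolvable.
So it has a certificate over some $\OO=\Z_p$ whose matrix entries are algebraic numbers.

Put $B=\OO^S$.
The off-diagonal matrix units of $A_2$ give a decomposition of $B$-modules $D_1\otimes_B(A_2\otimes\OO)=D_1\oplus Y$.
Consider
\[
E'=E_2\oplus(D_1\oplus Y)=E_1\oplus(D_2\oplus Y).
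\]
The first decomposition makes $E'$ an $A_2$-module.
The second makes it an $A_1$-module, if we let the arrows act as zero on $D_2\oplus Y$. This is possible by the assumption on the relations.
So $E'$ is a $\Lambda$-module, and (C1) gives $\Lambda$-linear maps $M\to E'$ and $N\to E'^*$.
The element $(u_1,\dots,u_t)\in E'(a)$ is killed by $\gamma$.
It is not in the image of $\beta$, because the functional $(\mu_1,\dots,\mu_t)$ kills this image and (C2) holds.
Both statements remain true in the $\Lambda$-submodule $E\subseteq E'$ generated by $u_1,\dots,u_t$, where $\Lambda$ is taken over $\Z$.
Hence $\widehat E(X)\ne0$.

The group $\tors E\subseteq\tors E'$ is artinian.
The group $E/\tors E$ embeds in a finite power of the ring generated by the matrix entries.
This ring lies in $\Omega[1/m]$, for the ring of integers $\Omega$ of a number field and some $m\ge1$, so it is a minimax group.
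Therefore $E$ is minimax.
\end{proof}

The assumption on the relations cannot be dropped.
In Example~\ref{ex:list}(4) there are nonzero representations, but no nonzero minimax group is isomorphic to its own square.

\section{The limits of computability}\label{sec:limits}

The ring $\Z[t]\langle x,y\rangle$ arises from the commutative rings $\Z[t,x]$ and $\Z[t',y]$ by identifying the two vertices and, in addition, the arrows $t$ and $t'$.
We show that this single identification of arrows destroys computability.
The use of an ideal with many generators to encode a matrix problem goes back to Warfield \cite{Warfield}.

\begin{theorem}\label{thm:undecidable}
Let $K$ be a finitely generated commutative ring with an ideal $I$ and a maximal ideal $\fm$ such that $\dim_{K/\fm}I/\fm I\ge3$.
Then $K\langle x,y\rangle$ is not decidable.
More precisely, it has a finitely generated left ideal and a finitely generated right ideal whose sum has undecidable membership problem.
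\end{theorem}
\begin{proof}
By Novikov and Boone, there is a finitely presented group with unsolvable word problem.
Like every countable group, it embeds in a quotient of $\Z/2*\Z/3$ \cite{Levin}.
Keeping only the finitely many relators needed to define the embedding, we may take this quotient $G$ to be finitely presented.
Then $G$ has unsolvable word problem and a presentation as a \emph{monoid}
\[
G=\langle x,y\mid r_1=1,\dots,r_n=1\rangle .
\]

Put $k=K/\fm$. Choose $a_0,a_1,a_2\in I$ that are linearly independent modulo $\fm I$, and generators $b_1,\dots,b_m$ of $\fm I$.
For a word $w$ in $x,y$, consider \eqref{eq:homotopy} with
\begin{gather*}
\alpha=a_0(w-1),\qquad\beta=\begin{pmatrix}a_1-a_0x\\a_2-a_0y\end{pmatrix},\\
\gamma=\big(a_1-a_0x,\ a_2-a_0y,\ a_0(r_1-1),\dots,a_0(r_n-1),\ b_1,\dots,b_m\big).
\end{gather*}
All coefficients lie in $I$.
Because of the entries $b_j$, the equation is solvable if and only if there are $f_i,g_i,h_j\in k\langle x,y\rangle$ such that
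\begin{align*}
a_0(w-1)={}&f_1(a_1-a_0x)+f_2(a_2-a_0y)\\
&+(a_1-a_0x)g_1+(a_2-a_0y)g_2+\sum_ja_0(r_j-1)h_j
\end{align*}
holds in $(I/\fm I)\otimes_kk\langle x,y\rangle$.
Comparing the coefficients of $a_1$, $a_2$ and $a_0$, we see that this means $g_i=-f_i$ and
\begin{equation}\label{eq:commutators}
w-1=[x,f_1]+[y,f_2]+\sum_j(r_j-1)h_j.
\end{equation}

The identity $[uv,f]=[u,vf]+[v,fu]$ shows that every sum of commutators has the form $[x,f_1]+[y,f_2]$.
Also $u(r_j-1)h\equiv(r_j-1)hu$ modulo commutators.
So \eqref{eq:commutators} is solvable if and only if $w-1$ is a sum of commutators in $kG$.
This holds if $w=1$ in $G$.
It fails otherwise, since the coefficient of the identity element vanishes on all commutators of $kG$.
Thus the equation is solvable if and only if $w=1$ in $G$.
\end{proof}

The theorem applies to $K=\Z[t]$ with $\fm=(2,t)$ and $I=\fm^2=(4,2t,t^2)$.
Combining it with Theorem~\ref{thm:main} yields two classifications.
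The graph condition in the first one is familiar from the theory of rational trace languages \cite{AH}.

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ be a finite simple graph.
Let $Q$ have a single vertex and one loop for each vertex of $\Gamma$, and let $R$ consist of the relations $xy-yx$ for the edges $\{x,y\}$ of $\Gamma$.
Then $\Adel(Q,R)$ is computable if and only if every connected component of $\Gamma$ is complete.
\end{corollary}
\begin{proof}
If all components are complete, then the algebra is a free product of polynomial rings, and Theorem~\ref{thm:main} applies.
Otherwise, $\Gamma$ has distinct non-adjacent vertices $x,y$ with a common neighbor $t$.
Sending all other loops to zero exhibits $\Z[t]\langle x,y\rangle$ as a retract of the algebra.
Now use Theorem~\ref{thm:undecidable}, Remark~\ref{rem:retract} and Lemma~\ref{lem:translate}.
\end{proof}

\begin{corollary}\label{cor:coefficients}
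For a finitely generated normal domain $K$, the following are equivalent.
\begin{enumerate}
\item $\Adel_K(Q,R)$ is computable whenever $(Q,R)$ is glued from a quiver with relations whose algebra is center-finite.
\item $\Adel_K(Q,\emptyset)$ is computable for the quiver $Q$ with one vertex and two loops.
\item $K$ has Krull dimension at most one.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (2) is a special case of (1).
If $K$ has a maximal ideal $\fm$ of height at least two, then $\dim\fm^n/\fm^{n+1}$ is unbounded. So (2) implies (3) by Theorem~\ref{thm:undecidable}.
If $\dim K=1$, then (1) is Theorem~\ref{thm:main}.
If $\dim K=0$, then $K$ is a finite field. In this case $KQ/(R)$ is a retract of $K[t]Q/(R)$, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

The method of universal instances from \cite{Posur} does not depend on acyclicity.
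For every diagram covered by Theorem~\ref{thm:main} or Corollary~\ref{cor:monomial}, we can decide whether a morphism built from the diagram is zero, monic or epic in all abelian categories, and whether a sequence built from it is exact.
Three questions remain.

First, our procedure is a search, and its termination rests on compactness arguments in Theorem~\ref{thm:torsion} and Lemma~\ref{lem:separate}.
We have no explicit bound on its running time.
A good bound on the lengths of the paths in a solution of \eqref{eq:homotopy} would replace the search, for quivers without relations, by a single Hermite normal form computation.

Second, Corollary~\ref{cor:coefficients} is restricted to normal domains.
By Theorem~\ref{thm:undecidable}, a coefficient ring can only work if all its ideals are locally generated by two elements.
We do not know whether $K\langle x,y\rangle$ is decidable for singular rings of this kind, such as $K=\Z[t]/(t^2-1)$.

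Third, our premises are linear relations.
Exactness assumptions lead to the Serre quotients proposed in \cite[Section 3]{Posur}, which we have not treated.
It would be interesting to know for which of these quotients a nonzero object still has a minimax certificate.

\end{document}
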